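\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[One determinant, computed twice]
{One determinant, computed twice:\\ a short proof of the
Przytycki--Yasuhara theorem on knots in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Przytycki and Yasuhara showed that if a knot generates $H_1(L(p,q))$ and its
lift to $S^3$ has Alexander polynomial $1$, then its self-linking number is
$q/p$ or $\bar q/p$. This implies the oriented classification of lens spaces.
We give a short proof from textbook facts. We put the knot and a core of the
lens space on opposite sides of one Heegaard surface, and compute the
determinant of the intersection matrix from each side.
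\end{abstract}

\maketitle

\section{The theorem}

Manifolds and knots are piecewise linear; the proof reads the same in the
smooth category. Homology has integer coefficients.

Let $p\ge1$ and $q\bar q-pr=1$. The lens space $L=L(p,q)$ is the union of two
solid tori $T_1,T_2$, whose meridians $m_i$ and longitudes $l_i$ satisfy
\[
m_2=pl_1+qm_1,\qquad l_2=\bar q\,l_1+rm_1 .
\]
Let $C$ be the core of $T_1$, oriented like $l_1$, and let $D_i$ be a meridian
disc with boundary $m_i$. Orient $L$ so that $D_1\cdot C=-1$. The cycle $pl_1$
bounds $D_2-qD_1$ plus a $2$-chain in $\partial T_1$, and
$[l_2]=\bar q\,[l_1]$ in $H_1(L)$. So, as in \cite{PY}, the linking form
satisfies
\begin{equation}\label{eq:lk}
\lk([l_1],[l_1])=q/p,\qquad
\lk([l_2],[l_2])=\bar q^{\,2}q/p=\bar q/p\qquad\text{in }\Q/\Z .
\end{equation}

\begin{theorem}\label{main}
Let $\rho\colon S^3\to L(p,q)$ be the $p$-fold cyclic cover, and let $K$ be a
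knot that represents a generator of $H_1(L(p,q))$. If
$\Delta_{\rho^{-1}(K)}(t)=1$, then $[K]=\pm[l_1]$ or $[K]=\pm[l_2]$. In
particular, $\lk([K],[K])$ equals $q/p$ or $\bar q/p$ in $\Q/\Z$.
\end{theorem}

The last sentence is Theorem~1 of Przytycki and Yasuhara \cite{PY}. The
conclusion about $[K]$ is slightly sharper. For example, all four generators
of $H_1(L(8,1))$ have self-linking number $1/8$, but only two of them are
allowed.

\subsection*{Known proofs}
Lens spaces were classified by Reidemeister \cite{Rei} in the PL category. The
topological classification follows from Moise's work \cite{Moi}, and was also
proved by Brody \cite{Bro}, following a proposal of Fox. Bonahon \cite{Bon}
and Hodgson and Rubinstein \cite{HR} gave geometric proofs, through the
uniqueness of the Heegaard torus. For the theorem about knots, I know of three
routes.

\begin{enumerate}
\item The proof in \cite{PY} adapts a skein congruence for periodic links of
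prime-power period. It then moves $K$ by crossing changes to a knot covered by
a torus knot, inserts the Alexander polynomial of that torus knot, and solves
a congruence for each prime power dividing $p$. The passage from prime powers
to $p$ needs more than these congruences; see Section~\ref{sec:remark}.

\item One can combine Hartley's formula \cite{Har}, which relates the
Alexander polynomials of $K$ and $\rho^{-1}(K)$, with the Fox--Brody theorem
\cite{Bro}, \cite[\S5]{Ras}. The latter says that the image of $\Delta_K$ in
$\Z[H_1(L)]$ depends, up to trivial units, only on $[K]$. One then computes
the polynomial of a model knot in each class.

\item One can express the Reidemeister torsion of $L$ through $\Delta_K$
\cite{Mil,Tur} and compare with Reidemeister's value. This rests on the
invariance of torsion under subdivision, its gluing formula, and its
identification with the Alexander polynomial; see \cite{Mas} for an account.
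\end{enumerate}

\subsection*{What is new}
Each of these routes proves or quotes an invariance theorem, under crossing
changes or under subdivision, in order to carry information from $K$ to a
model. The proof below has no such step. The knot $K$ and the core $C$ appear
in a single handle decomposition, and we never compare that decomposition with
another. We need no skein theory, torus knot polynomial, torsion theory or
number theory, and all $p\ge2$ are treated at once. The contribution is this
proof. The statements themselves can also be obtained by route (3).

Several ideas are borrowed. Mapping a polynomial from an infinite cyclic cover
into the group ring of the closed manifold is the idea of Fox and Brody.
Step~2 below is a form of the Torres formula \cite{Tor}, and Step~3 is the
mechanism behind Milnor's duality theorem \cite{Mil}. Comparing coefficients,
as in Step~4, is a familiar substitute for Franz's lemma in dimension three.
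None of these results is assumed.

Besides elementary algebraic topology, the proof of Theorem~\ref{main} uses
only the following facts. The last two are those used to define the Alexander
polynomial. Put $\Lambda=\Z[t,t^{-1}]$.

\begin{itemize}
\item[(A)] A compact connected $3$-dimensional cobordism between nonempty
closed surfaces is obtained from a collar of one end by attaching $1$-handles
and then $2$-handles \cite[Ch.~6]{RS}.
\item[(B)] If two square matrices, possibly of different sizes, present
isomorphic $\Lambda$-modules, then their determinants generate the same ideal
\cite[Ch.~6]{Lic}. Hence the determinants agree up to a unit $\pm t^s$.
\item[(C)] For a knot in $S^3$, the first homology of the infinite cyclic
cover of the exterior is presented by a square matrix over $\Lambda$ whose
determinant is the Alexander polynomial, up to a unit \cite[Ch.~6]{Lic}.
\end{itemize}

\section{The proof}

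Let $M$ be a closed connected oriented $3$-manifold, and write $G=H_1(M)$
multiplicatively. For $x,y\in\Z[G]$, write $x\doteq y$ if $x=\pm gy$ for some
$g\in G$. Let $x\mapsto\bar x$ be the ring involution of $\Z[G]$ that sends
each $g$ to $g^{-1}$.

Call an oriented knot in $M$ \emph{Alexander trivial} if its exterior $X$ has
$H_1(X)\cong\Z$ and the infinite cyclic cover $\widehat X$ has
$H_1(\widehat X)=0$. Such a knot gives two elements of $G$: its own class $k$,
and the image $u$ of a chosen generator of $H_1(X)$. The element $u$ generates
$G$, because every loop can be pushed off the knot.

\begin{proposition}\label{prop}
If $K_1,K_2\subset M$ are Alexander trivial knots and neither is
null-homologous, then
$\{k_1^{\pm1},u_1^{\pm1}\}=\{k_2^{\pm1},u_2^{\pm1}\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the determinant.}
After an isotopy, the knots have disjoint tubular neighbourhoods $N_1,N_2$.
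Put $X_i=M\setminus\operatorname{int}N_i$. By (A), applied to $X_1\cap X_2$,
the exterior $X_1$ is obtained from $N_2$ by attaching $1$-handles and then
$2$-handles. There are equally many of each, say $m$, because
$\chi(X_1)=\chi(N_2)=0$. Let $\Sigma$ be the surface between the $1$-handles
and the $2$-handles. It contains the belt circles $\alpha_1,\dots,\alpha_m$ of
the former and the attaching circles $\beta_1,\dots,\beta_m$ of the latter.
Orient $\Sigma$ and these curves, and make the curves transverse.

Let $\widetilde M\to M$ be the maximal abelian cover, with deck group $G$. The
curves bound discs in $X_1\cap X_2$, so we can choose closed lifts
$\tilde\alpha_i,\tilde\beta_j$. Using intersection numbers in the preimage of
$\Sigma$, define
\[
A_{ij}=\sum_{g\in G}(g\tilde\alpha_i\cdot\tilde\beta_j)\,g,
\qquad d=\det A\in\Z[G].
\]
(If $m=0$, then $d=1$.)

\smallskip
\emph{Step 2: computing $d$ from one side.} We claim that
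\begin{equation}\label{eq:one}
(u_1-1)\,d\doteq k_2-1 .
\end{equation}
Let $t$ be the chosen generator of $H_1(X_1)$, so that $t$ maps to $u_1$. The
knot $K_2$ represents $t^n$ for some $n$. Then $u_1^n=k_2\ne1$, so $n\neq0$.

The inclusion $X_1\subset M$ lifts to a map $\widehat X_1\to\widetilde M$ that
carries the action of $t$ to that of $u_1$. Choose lifts
$\hat\alpha_i,\hat\beta_j\subset\widehat X_1$ that map to
$\tilde\alpha_i,\tilde\beta_j$, and put
\[
\widehat A_{ij}=\sum_{s\in\Z}(t^s\hat\alpha_i\cdot\hat\beta_j)\,t^s\in\Lambda .
\]
Each point of $\alpha_i\cap\beta_j$ contributes one term $\pm t^s$ to
$\widehat A_{ij}$ and the corresponding term $\pm u_1^s$ to $A_{ij}$. So the
substitution $t\mapsto u_1$ turns $\widehat A$ into $A$.

Let $\widehat N_2$ be the preimage of $N_2$ in $\widehat X_1$. The handle
chain complex of $(\widehat X_1,\widehat N_2)$ is
$\widehat A\colon\Lambda^m\to\Lambda^m$, in degrees $2$ and $1$. Thus
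$\widehat A$ presents $H_1(\widehat X_1,\widehat N_2)$. Since
$H_1(\widehat X_1)=0$, the exact sequence of the pair gives
\begin{align*}
H_1(\widehat X_1,\widehat N_2)
&\cong\ker\bigl(H_0(\widehat N_2)\to H_0(\widehat X_1)\bigr)\\
&=\ker\bigl(\Lambda/(t^n-1)\to\Lambda/(t-1)\bigr)
\cong\Lambda\Big/\Bigl(\frac{t^n-1}{t-1}\Bigr).
\end{align*}
By (B), $(t-1)\det\widehat A=\pm t^s(t^n-1)$ for some $s$. Substituting
$t\mapsto u_1$ gives \eqref{eq:one}.

\smallskip
\emph{Step 3: computing $d$ from the other side.}
Turn the handles upside down. They now build $X_2$ from $N_1$, with belt
circles $\beta_j$ and attaching circles $\alpha_i$. Since
$g\tilde\beta_j\cdot\tilde\alpha_i=-(g^{-1}\tilde\alpha_i\cdot\tilde\beta_j)$,
the new intersection matrix is $-\bar A^{\mathsf T}$. So Step~2, with the
knots exchanged, gives $(u_2-1)\,\bar d\doteq k_1-1$. Apply the involution and
use $g^{-1}-1\doteq g-1$ to get $(u_2-1)\,d\doteq k_1-1$. Together with
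\eqref{eq:one}, this gives
\begin{equation}\label{eq:four}
(u_1-1)(k_1-1)\doteq(u_1-1)(u_2-1)\,d\doteq(u_2-1)(k_2-1).
\end{equation}

\smallskip
\emph{Step 4: reading off the answer.}
For $x\in\Z[G]$, let $S(x)$ be the set of ratios $g/h$, where $g,h\in G$ have
nonzero coefficients of opposite signs in $x$. This set does not change when
$x$ is multiplied by $-1$ or by an element of $G$. If $a,b\in G$ are both
different from $1$, then $\{1,ab\}$ and $\{a,b\}$ are disjoint. So nothing
cancels in $(a-1)(b-1)=1+ab-a-b$, and
\[
S\bigl((a-1)(b-1)\bigr)=\{a^{\pm1},b^{\pm1}\}.
\]
We have $k_i\ne1$ by hypothesis, and $u_i\neq1$ because $u_i$ generates the
nontrivial group $G$. Applying $S$ to the two ends of \eqref{eq:four} finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
There is nothing to prove if $p=1$, so let $p\geq2$. We first check that $K$
is Alexander trivial. Let $X$ be its exterior. The map
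$\Z=H_1(K)\to H_1(L)=\Z/p$ is onto and $H_2(L)=0$, so $H_1(L,K)=0$ and
$H_2(L,K)\cong\Z$. By duality, excision and universal coefficients,
\[
H_1(X)\cong H^2(X,\partial X)\cong H^2(L,K)\cong\Z .
\]
The maximal abelian cover $\widehat X\to X$ factors through the connected
$p$-fold cyclic cover $\rho^{-1}(X)$, and $\widehat X\to\rho^{-1}(X)$ has deck
group $p\Z\cong\Z$. Since $K$ generates $\pi_1(L)$, its preimage
$\rho^{-1}(K)$ is a knot, with exterior $\rho^{-1}(X)$. Thus $\widehat X$ is
the infinite cyclic cover of that exterior. By (C), $H_1(\widehat X)$ is
presented by an invertible matrix, so it vanishes.

The exterior of the core $C$ is $T_2$ together with a collar. So $C$ is
Alexander trivial too, with $k=[l_1]$ and $u=[l_2]$. Proposition~\ref{prop},
applied to $K$ and $C$, says in additive notation that $[K]=\pm[l_1]$ or
$[K]=\pm[l_2]$. The self-linking number is then given by \eqref{eq:lk}.
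\end{proof}

\section{The classification of lens spaces}

For completeness we recall the deduction made in \cite{PY}.

\begin{corollary}
There is an orientation-preserving homeomorphism $L(p,q')\to L(p,q)$ if and
only if $q'\equiv q$ or $qq'\equiv1\pmod p$.
\end{corollary}

\begin{proof}
Let $f$ be such a homeomorphism, and let $K$ be the image of the core of the
first solid torus of $L(p,q')$. As in \cite{PY}, we need $K$ to be tame. A
homeomorphism of closed PL $3$-manifolds can be approximated by PL
homeomorphisms \cite{Moi}, so we may take $f$ to be PL. The knot $K$ generates
$H_1(L(p,q))$ and has self-linking number $q'/p$. Its lift has a solid torus
as exterior, and so has Alexander polynomial~$1$. Theorem~\ref{main} gives
$q'\equiv q$ or $q'\equiv\bar q\pmod p$.

Conversely, replacing $l_1$ by $l_1+jm_1$ changes $q$ to $q-jp$. Also
$m_1=p(-l_2)+\bar q\,m_2$, so taking $T_2$ as the first solid torus, with
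basis $(m_2,-l_2)$, exhibits $L(p,q)$ as $L(p,\bar q)$. This reverses both the
orientation of the Heegaard torus given by the basis and the side on which the
first solid torus lies. It therefore preserves the orientation of $L$.
\end{proof}

\section{A remark on composite $p$}\label{sec:remark}

This section is not needed above. In the arXiv version of \cite{PY}, which is
the one I consulted, one writes $[K]=n[l_1]$ and obtains ``$n^2\equiv1$ or
$n^2\equiv\bar q^{\,2}$'' modulo each prime power dividing $p$. The same
alternative is then asserted modulo $p$. However, which case holds can depend
on the prime.

For example, in $L(35,2)$ the curve $4l_1+m_1$ lifts to the $(4,27)$ torus
knot, whose Alexander polynomial is
\[
t^{-39}\,\frac{(1-t)(1-t^{108})}{(1-t^4)(1-t^{27})}.
\]
This Laurent polynomial takes the value $1$ at every fifth and every seventh
root of unity. So it is congruent to $1$ modulo $t^5-1$ and modulo $t^7-1$,
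and the prime-power congruences do not exclude the class $4[l_1]$. Yet that
class has self-linking number $32/35$, while $q/p=2/35$ and
$\bar q/p=18/35$. The difficulty does not arise in our proof, because
\eqref{eq:four} holds in the whole integral group ring.

\end{document}
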